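\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle#2|}
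\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Asym}{Asym}

\begin{document}

\title{Completeness of the Bethe ansatz for the periodic ASEP\\ at every real hopping rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Brattain, Do and Saenz studied the completeness of the Bethe ansatz for the asymmetric simple exclusion process with $N$ particles on a ring of $L$ sites, at generic hopping rates. We prove completeness at every real hopping rate, and at every complex rate outside an explicit finite list. There are exactly $\binom LN$ admissible solutions counted with multiplicity, and the Bethe vector and its derivatives at these solutions give a basis of generalized eigenvectors. The derivatives cannot be omitted in general. For the totally asymmetric process we show that they are never needed: for all $L$ and $N$, every solution is simple and the Bethe vectors diagonalize the generator. The proofs use determinantal ideals and Galois conjugation.
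\end{abstract}

\tableofcontents
\setlength{\parskip}{6pt}

\section{Introduction}

\subsection{Background}

In the periodic asymmetric simple exclusion process (ASEP), $N$ particles occupy distinct sites of a ring of length $L$. Each jumps to a vacant neighbouring site, at rate $p$ to the right and at rate $q=1-p$ to the left. The cases $p=0$ and $p=1$ form the totally asymmetric process (TASEP). Since the work of Gwa and Spohn~\cite{GS}, the spectrum has been studied through the Bethe ansatz, which attaches eigenvectors to solutions of a system of algebraic equations. The completeness problem asks whether these solutions account for the whole state space.

Adapting a method of Langlands and Saint-Aubin~\cite{LSA}, Brattain, Do and Saenz~\cite{BDS} gave an argument for completeness at all but finitely many complex values of $p$. It counts solutions with multiplicity and does not locate the exceptional values, for which a limiting procedure in $p$ is proposed. Iwao~\cite{Iwao} recently obtained the count for generic $p$ by intersection theory. He points out that a full proof of completeness must also show that the Bethe vectors are non-zero and linearly independent. For TASEP, completeness is recorded as an open problem by Prolhac~\cite{Prolhac}, although a resolution of the identity is known for the discrete-time process with parallel update~\cite{PP}. Iwao and Motegi~\cite{IM} counted the TASEP solutions with multiplicity, and deduced that they are simple once the generator is deformed by a generic fugacity. The rate $p=\frac12$ gives the Heisenberg XXX chain, for which completeness in a Wronskian formulation is known~\cite{MTV,Tarasov,CLV}.

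Our first result removes the genericity assumption. Throughout, $1\le N<L$.

\begin{maintheorem}\label{main1}
Let $p\in\CC\setminus\{0,1\}$, and suppose that $q/p$ is not a root of unity of order $n$ with $2\le n\le N$. If $p=\frac12$, take $2N\le L+1$. Then the Bethe ansatz for the periodic ASEP is complete. There are exactly $\binom LN$ admissible solutions counted with multiplicity, and the Bethe vector and its derivatives at these solutions give a basis of generalized eigenvectors.
\end{maintheorem}

The terms are defined in Section~\ref{sec:setup}, and the precise statement is Theorem~\ref{precise}. The restriction at $p=\frac12$ loses nothing, since particles and holes may be exchanged. The construction takes place at the given value of $p$ and involves no limit. It also applies to the twisted ASEP and to the periodic XXZ chain.

Derivatives are unavoidable in Theorem~\ref{main1}: for $L=6$, $N=2$ and $p=\frac34$, the generator has a Jordan block. Our second result says that this never happens for TASEP.

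\begin{maintheorem}\label{main2}
Let $p\in\{0,1\}$. For all $L$ and $N$, the Bethe equations have exactly $\binom LN-1$ unordered solutions consisting of distinct numbers in $\CC\setminus\{0,1\}$, and all of them are simple. Their Bethe vectors and the stationary state form a basis. In particular, the generator of the periodic TASEP is diagonalizable.
\end{maintheorem}

The two theorems cover every real $p$. They also show that the Bethe vectors alone suffice outside a finite set of algebraic numbers, and hence at every transcendental $p$ for all $L$ and $N$ at once (Corollary~\ref{generic}). We make no claim at the excluded roots of unity, which correspond to non-real rates.

Several ingredients come from earlier work. Baxter~\cite{Baxter} treats the Bethe equations as a generalized eigenvalue problem for the polynomial whose zeros are the Bethe roots. Coordinate rings and projective versions of the equations appear in~\cite{JZ,Iwao}, and rectangular eigenvalue problems are studied through determinantal varieties in~\cite{SS}. The idea of comparing the state space with the algebra of functions on a scheme of solutions is due to Mukhin, Tarasov and Varchenko~\cite{MTV}. A version for the twisted XXZ chain, in terms of a Wronski map, is in~\cite[Appendix~5]{RTV}. We also use an identity of Cantini, Colomo and Pronko~\cite{CCP}, and the known link between TASEP and Grassmannians~\cite{MS,GK}.

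Two observations drive the proofs. The components of the Bethe vector have degree $L-1$, whereas the Bethe equations impose no relation of degree less than $L$. For TASEP, the Bethe roots are algebraic integers, so every non-stationary solution has a Galois conjugate in a region where the Jacobian cannot vanish.

\subsection{ASEP and the Bethe ansatz}

Label the sites $0,1,\ldots,L-1$ and let
\[
\Omega=\{x\in\ZZ^N\mid 0\le x_1<\cdots<x_N\le L-1\}.
\]
The state space $\cX$ has basis $\{\ket x\}_{x\in\Omega}$. The generator $H$ sends $\ket x$ to the sum, over all allowed jumps $x\to x'$, of the rate of the jump times $\ket{x'}-\ket x$. The stationary state is $\sum_x\ket x$.

Put $S(z,w)=p+qzw-z$ and $\Delta(z)=\prod_{i<j}(z_j-z_i)$. The \emph{Bethe vector} is $\Psi(z)=\sum_{x\in\Omega}\Psi_x(z)\ket x$, where
\begin{equation}\label{vector}
\Psi_x(z)=\frac1{\Delta(z)}\sum_{\sigma\in S_N}\sgn(\sigma)\prod_{i<j}S(z_{\sigma(i)},z_{\sigma(j)})\prod_{i=1}^N z_{\sigma(i)}^{x_i}.
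\end{equation}
This is the usual sum of plane waves, normalized so that each component is a symmetric polynomial of degree at most $L-1$ in each variable. The \emph{Bethe equations} are
\begin{equation}\label{bethe}
z_i^L=(-1)^{N-1}\prod_{j\ne i}\frac{S(z_i,z_j)}{S(z_j,z_i)}\qquad\text{for } i=1,\ldots,N.
\end{equation}

Call an unordered solution \emph{ordinary} if the $z_i$ are distinct elements of $\CC\setminus\{0,1\}$ and $S(z_i,z_j)\ne0$ for $i\ne j$. For such a solution, \eqref{vector} is defined on all of $\ZZ^N$. It satisfies the exclusion condition
\[
p\Psi_{(\ldots,k,k,\ldots)}+q\Psi_{(\ldots,k+1,k+1,\ldots)}=\Psi_{(\ldots,k,k+1,\ldots)}
\]
and the periodicity condition $\Psi_{(x_2,\ldots,x_N,x_1+L)}=\Psi_x$. Hence, as in~\cite{GS,BDS},
\begin{equation}\label{energy}
H\Psi(z)=E(z)\Psi(z),\qquad E(z)=\sum_{j=1}^N\left(\frac p{z_j}+qz_j-1\right).
\end{equation}

The paper is organized as follows.
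\begin{itemize}
\item Section~\ref{sec:two} exhibits, for two particles, two ways in which ordinary Bethe vectors can fail to span.
\item Section~\ref{sec:setup} constructs the scheme of solutions, shows that it is finite, and determines where the Bethe vector vanishes.
\item Section~\ref{sec:proof} proves Theorem~\ref{main1}.
\item Section~\ref{sec:tasep} proves Theorem~\ref{main2}, independently of the preceding sections, and then returns to generic rates.
\item Appendix~\ref{app} derives the formulas that we need from the algebraic Bethe ansatz.
\end{itemize}

\section{The two-particle case}\label{sec:two}

Take $N=2$ and $L=6$, and put $\epsilon=p-q$. The $(-1)$-eigenspace of rotation has the basis
\[
e_k=\sum_{x\in\ZZ/6\ZZ}(-1)^x\ket{\{x,x+k\}},\qquad k=1,2,
\]
and the definition of $H$ gives
\begin{equation}\label{block}
He_1=-e_1+\epsilon e_2,\qquad He_2=-\epsilon e_1-2e_2.
\end{equation}

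\subsection{A double solution}

Bethe roots in this sector satisfy $z_1z_2=-1$. For distinct roots, \eqref{bethe} reduces to an equation for $y=z_1+z_2$, namely
\begin{equation}\label{quadratic}
\epsilon y^2+y+\epsilon=0.
\end{equation}
Modulo this equation, $\Psi=\epsilon e_1+(\epsilon y+1)e_2$.

At $p=\frac34$, equation~\eqref{quadratic} has the double root $y=-1$, and \eqref{block} is a single Jordan block with eigenvalue $-\frac32$. So no basis of eigenvectors exists. The derivative $d\Psi/dy=\frac12e_2$ supplies the missing vector.

\subsection{A singular solution}

At $p=\frac12$, one root of~\eqref{quadratic} has moved to infinity, and the eigenvector $e_1$ is missing. It belongs to the well-known singular solution $(z_1,z_2)=(0,\infty)$; see~\cite{NW}. Use the coordinates $z=z_1$ and $w=1/z_2$, and put $\nu=\frac12(z+w)-zw$ and $\mu=\frac12(z+w)-1$. With denominators cleared, the Bethe equations are
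\[
\nu+z^6\mu=0,\qquad \nu+w^6\mu=0.
\]
Near the origin, the first gives $w=-z-2z^2+O(z^3)$, so that $w^6-z^6=12z^7+O(z^8)$. The local ring of the solution is therefore $\CC[z]/(z^7)$. In this ring,
\[
w^5\Psi=\sum_{x\in\Omega}\frac{\nu z^{x_1}w^{5-x_2}-\mu z^{x_2}w^{5-x_1}}{1-zw}\,\ket x=-z^6e_1.
\]
The solution has multiplicity $7$, which drops to $6$ when we add the condition $\Psi=0$. The difference accounts for one state, and a sixth derivative of the Bethe vector produces it.

\section{The geometric set-up}\label{sec:setup}

In Sections~\ref{sec:setup} and~\ref{sec:proof} and in the appendix, we assume $p\ne0,1$ and write
\[
\tau=q/p,\qquad s(z,w)=1+\tau zw-(1+\tau)z,\qquad c(t)=s(t,t)=(1-t)(1-\tau t).
\]
We replace $S$ by $s=S/p$ in~\eqref{vector}, which rescales $\Psi$ by a constant.

We also allow a twist $\kappa\in\CC^*$. The off-diagonal term of $H$ for a right jump from $L-1$ to $0$ is multiplied by $\kappa$, and the term for the reverse jump by $\kappa^{-1}$. The ASEP is the case $\kappa=1$. With denominators cleared, the Bethe equations read
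\begin{equation}\label{F}
F_i:=\kappa z_i^L\prod_{j\ne i}s(z_j,z_i)+(-1)^N\prod_{j\ne i}s(z_i,z_j)=0.
\end{equation}
Our standing hypotheses, which for $\kappa=1$ are those of Theorem~\ref{main1}, are the following.
\begin{itemize}
\item[(H1)] $\tau$ is not a root of unity of order $n$ with $2\le n\le N$.
\item[(H2)] Either $2N\le L+1$, or else $\kappa=1$ and $\tau\ne1$.
\end{itemize}

\subsection{The scheme of solutions}

Let $\cP_d$ be the space of forms of degree $d$ in $X,Y$. We identify it with the polynomials of degree at most $d$ by $Q(t)=Q(t,1)$. The Bethe roots are encoded by $Q=\prod_j(X-z_jY)$. Passing to $\mathbb P(\cP_N)=\mathbb{CP}^N$ allows repeated roots and roots at infinity.

A symmetric polynomial of degree at most $d$ in each $z_j$ has total degree at most $d$ in the elementary symmetric polynomials. It thus extends uniquely from monic $Q$ to a form of degree $d$ on $\cP_N$. In particular, \emph{each $\Psi_x$ with $x\in\Omega$ is a form of degree $L-1$ in the coefficients of $Q$}.

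Consider the linear map
\[
G(X,Y)=\big((1+\tau)X-Y,\ \tau X\big),\qquad \tau G^{-1}(X,Y)=\big(Y,\ (1+\tau)Y-\tau X\big),
\]
and define Baxter's operator $\fB:\cP_N\to\cP_{L+N}$ by
\[
\fB Q=Y^L\,(Q\circ G)+\kappa\tau^NX^L\,(Q\circ G^{-1}).
\]
For monic $Q$ we have
\begin{equation}\label{Bmonic}
(\fB Q)(t)=(-1)^N\prod_js(t,z_j)+\kappa t^L\prod_js(z_j,t),\qquad\text{so}\qquad(\fB Q)(z_i)=c(z_i)F_i.
\end{equation}
To remove the factor $c$, note that
\[
-s(t,z)=\tau t(t-z)-c(t),\qquad s(z,t)=(1+\tau-\tau t)(t-z)+c(t).
\]
Let $T_0(t)$ be the remainder of $(\tau t)^N+\kappa t^L(1+\tau-\tau t)^N$ on division by $c(t)$. Then $c$ divides $\fB Q-T_0Q$ for monic $Q$, and so by linearity for all $Q$. We obtain a linear map
\[
\fD:\cP_N\to\cP_{L+N-2},\qquad(\fD Q)(t)=\frac{(\fB Q)(t)-T_0(t)Q(t)}{c(t)},
\]
which satisfies $(\fD Q)(z_i)=F_i$ identically for monic $Q$.

\begin{definition}
The \emph{scheme of solutions} $\Sigma\subseteq\mathbb P(\cP_N)\times\cP_{L-2}$ consists of the pairs $([Q],R)$ with $\fD Q=RQ$. In terms of $T=T_0+cR\in\cP_L$, this is Baxter's equation
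\begin{equation}\label{TQ}
\fB Q=TQ.
\end{equation}
\end{definition}

Where the roots of $Q$ are finite and distinct, $Q$ divides $\fD Q$ precisely when all the $F_i$ vanish. On this open set, $\Sigma$ is the system~\eqref{F} with its usual multiplicities.

Let $M(Q)$ be the $(L+N-1)\times L$ matrix whose columns are the coefficient vectors of
\[
Q,\quad tQ,\quad\ldots,\quad t^{L-2}Q,\quad\fD Q.
\]
Its entries are linear in $Q$, and its first $L-1$ columns are independent whenever $Q\ne0$. So Cramer's rule determines $R$ locally on $\mathbb{CP}^N$. It follows that projection identifies $\Sigma$ with \emph{the closed subscheme of $\mathbb{CP}^N$ defined by the $L\times L$ minors of $M(Q)$}.

\subsection{Finiteness}

For $P,Q\in\cP_N$, define the form
\[
\omega=\omega(P,Q)=(P\circ G)\,Q-P\,(Q\circ G)\in\cP_{2N}.
\]
The definition of $\fB$ gives
\begin{equation}\label{wronskian}
Q\,\fB P-P\,\fB Q=Y^L\omega-\kappa\tau^NX^L\,(\omega\circ G^{-1}).
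\end{equation}
For $\xi,\eta\in\CC^2$, the polynomial $P(\eta)Q(\xi)-P(\xi)Q(\eta)$ is divisible by $\det(\xi,\eta)$. Hence $\omega$ is divisible by
\begin{equation}\label{fixed}
\det(\xi,G\xi)=(X-Y)(\tau X-Y),\qquad\text{where }\xi=(X,Y).
\end{equation}

\begin{lemma}\label{unique}
Let $T\in\cP_L$ satisfy $T\equiv T_0\pmod c$. The solutions $Q\in\cP_N$ of~\eqref{TQ} form a space of dimension at most one.
\end{lemma}

\begin{proof}
Suppose that $P$ and $Q$ are independent solutions. The left side of~\eqref{wronskian} vanishes, so $X^L$ divides $\omega$. We claim that $\omega=0$. If $2N\le L+1$, this follows by comparing degrees, since the quadratic~\eqref{fixed} also divides $\omega$ and is coprime to $X$.

Otherwise $\kappa=1$ and $\tau\ne1$. The forms $r_1=X-Y$ and $r_2=\tau X-Y$ are then independent, with $r_1\circ G=r_1$ and $r_2\circ G=\tau r_2$. After changing basis in the span of $P$ and $Q$, we may assume that $r_1$ divides $Q$. Let $r_1^k$ be the exact power that does so, where $1\le k\le N$. Dividing~\eqref{TQ} by $r_1^k$ and evaluating at $(1,1)$ gives $T(1)=\tau^{N-k}+\tau^k$. Since $T(1)=T_0(1)=1+\tau^N$, we get
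\[
(1-\tau^k)(1-\tau^{N-k})=0.
\]
By (H1), $k=N$. Thus $r_1^NX^L$ divides $\omega$, and $N+L>2N$ proves the claim.

The non-constant rational function $P/Q$ has degree at most $N$, and $\omega=0$ says that it is invariant under $G$. So every orbit of $G$ on $\mathbb{CP}^1$ has at most $N$ points. However, $G$ is a non-scalar matrix with eigenvalues $1$ and $\tau$. The orbit of a point that it does not fix has $n$ elements if $\tau$ is a root of unity of order $n\ge2$, and is infinite otherwise. This contradicts (H1).
\end{proof}

\begin{proposition}\label{finite}
The scheme $\Sigma$ is finite, and its coordinate ring $\cO$ is generated by the coefficients of $T$.
\end{proposition}

\begin{proof}
Since $\Sigma$ is projective, the morphism $T:\Sigma\to\cP_L$ takes finitely many values. It is injective on points by Lemma~\ref{unique}, so $\Sigma$ is finite. A tangent vector with $\dot T=0$ satisfies $\fB\dot Q=T\dot Q$. By the same lemma $\dot Q\in\CC Q$, so the tangent vector is zero. Thus $T$ is a closed immersion.
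\end{proof}

Fix a linear form $\ell$ on $\cP_N$ that vanishes at no point of $\Sigma$, and normalize $Q$ by $\ell(Q)=1$. Each $\Psi_x$ is now an element of $\cO=\bigoplus_{\zeta\in\Sigma}\cO_\zeta$.

\begin{definition}
For $\zeta\in\Sigma$, put
\[
m(\zeta)=\dim\cO_\zeta,\qquad m_0(\zeta)=\dim\cO_\zeta/(\Psi_x\mid x\in\Omega).
\]
The \emph{admissible multiplicity} of $\zeta$ is $m(\zeta)-m_0(\zeta)$. The space of \emph{generalized Bethe vectors} at $\zeta$ is
\[
V_\zeta=\{\lambda(\Psi)\mid\lambda\in\cO_\zeta^*\}\subseteq\cX,\qquad\text{where}\qquad\lambda(\Psi)=\sum_{x\in\Omega}\lambda(\Psi_x)\ket x
\]
and $\cO_\zeta^*$ is the dual vector space.
\end{definition}

As in~\cite{BDS}, we count all solutions and subtract those on which the Bethe vector vanishes, but here both counts are scheme-theoretic. An element of $\cO_\zeta^*$ is a linear combination of partial derivatives at $\zeta$, in the coefficients of $Q$, that annihilates the ideal of $\Sigma$. At a simple solution, $V_\zeta=\CC\Psi(\zeta)$. Changing $\ell$ multiplies $\Psi$ by a unit, so $m_0(\zeta)$ and $V_\zeta$ do not depend on $\ell$.

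\subsection{Inadmissibility conditions}

Evaluating~\eqref{TQ} at $(0,1)$ and at $(1,0)$ gives
\[
T(0,1)Q(0,1)=Q(-1,0),\qquad T(1,0)Q(1,0)=\kappa\tau^NQ(0,-1).
\]
So $0$ is a root of $Q$ if and only if $\infty$ is. We call a point of $\Sigma$ \emph{singular} if both are roots, and \emph{regular} if neither is. A regular point may have repeated roots.

\begin{proposition}\label{nonzero}
The Bethe vector vanishes at $\zeta\in\Sigma$ if and only if $\zeta$ is singular.
\end{proposition}

The proof uses the following identity of Cantini, Colomo and Pronko~\cite[Section~4]{CCP}. Here $\gamma\in\CC$, and $\Asym$ denotes the signed sum over permutations of the indicated variables.
\begin{multline}\label{ccp}
\Asym_a\Asym_b\Bigg[\prod_{j=1}^N\frac{(a_jb_j)^{N-j}}{1-\prod_{l\le j}a_lb_l}\prod_{j<k}(a_ja_k+\gamma a_k+1)(b_jb_k+\gamma b_k+1)\Bigg]\\
=\prod_{j,k=1}^N(a_j+b_k+\gamma a_jb_k)\,\det\left[\frac1{(1-a_jb_k)(a_j+b_k+\gamma a_jb_k)}\right]_{j,k=1}^N.
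\end{multline}

\begin{proof}[Proof of Proposition~\ref{nonzero}]
Since $s(0,w)=1$, formula~\eqref{vector} gives
\[
\Psi_x(0,z_2,\ldots,z_N)=\delta_{x_1,0}\,\Psi_{(x_2-1,\ldots,x_N-1)}(z_2,\ldots,z_N).
\]
The right side has degree at most $L-2$ in each variable. So on the hyperplane $Q(0,1)=0$, the form $\Psi_x$ is divisible by $Q(1,0)$. Hence $\Psi$ vanishes at singular points.

For the converse, let $Q$ be monic with roots $z_j$, and write $Q_j=Q/(X-z_jY)$. Put $\xi(v)=(v,(1+\tau)v-1)$, so that $G\xi(v)=(1,\tau v)$. The linear form $X-zY$ takes the value $z+v-(1+\tau)zv$ at $\xi(v)$ and the value $1-\tau zv$ at $G\xi(v)$. In~\eqref{ccp}, set
\[
a_j=\sqrt\tau\,z_{N+1-j},\qquad b_j=\sqrt\tau\,v_{N+1-j},\qquad\gamma=-(1+\tau)/\sqrt\tau,
\]
and expand the geometric series on the left. With $\xi_k=\xi(v_k)$ and $|x|=\sum x_i$, we obtain
\begin{equation}\label{cauchy}
\sum_{0\le x_1<\cdots<x_N}\tau^{|x|}\,\Psi_x(z)\,\Delta(v)\Psi_x(v)=\tau^{\binom N2}\,\frac{\det\big[Q_j(\xi_k)Q_j(G\xi_k)\big]_{j,k}}{\Delta(z)\prod_kQ(1,\tau v_k)}
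\end{equation}
as power series in $v_1,\ldots,v_N$. The sum has no upper bound on $x_N$.

We have $\omega(YQ_j,Q)(\xi)=\det(\xi,G\xi)\,Q_j(\xi)Q_j(G\xi)$ and $\det(\xi_k,G\xi_k)=c(v_k)$. The matrix expressing the $YQ_j$ in the monomials $X^iY^{N-i}$, for $0\le i<N$, has determinant $\pm\Delta(z)$. Writing $\omega_i=\omega(X^iY^{N-i},Q)$, we see that the right side of~\eqref{cauchy} equals
\[
\pm\tau^{\binom N2}\,\frac{\det\big[\omega_i(\xi_k)\big]_{i,k}}{\prod_kc(v_k)Q(1,\tau v_k)}.
\]
The denominator has constant term $1$. In this form, the coefficients on both sides are polynomials in $z$, so the identity also holds when roots coincide.

Now suppose that $[Q]$ is a regular point of $\Sigma$ with $\Psi(Q)=0$. Only terms with $x_N\ge L$ remain on the left of~\eqref{cauchy}. For each of them, $\Delta(v)\Psi_x(v)$ lies in the ideal $(v_1^L,\ldots,v_N^L)$. Hence so does $\det[\omega_i(\xi_k)]$. This says that the exterior product of the $N$ elements $\omega_i(\xi(v))$ of $\CC[v]/(v^L)$ is zero, so they are linearly dependent. There is therefore a non-zero $P\in\cP_N$, divisible by $Y$, such that $X^L$ divides $\omega=\omega(P,Q)$.

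Since $X\circ G^{-1}=Y/\tau$, the right side of~\eqref{wronskian} is then divisible by $X^LY^L$. The left side is $Q\,(\fB P-TP)$, and $Q$ is coprime to $XY$. As $\fB P-TP$ has degree $L+N<2L$, it must vanish. But $P$ is not a multiple of $Q$, which contradicts Lemma~\ref{unique}.
\end{proof}

\section{Proof of Theorem~\ref{main1}}\label{sec:proof}

\subsection{Forms of degree \texorpdfstring{$L-1$}{L-1}}

We use the theorem of Eagon and Northcott~\cite[Theorem~A2.10]{Eisenbud} in the following form. Let $\cS$ be a polynomial ring over $\CC$, and let $I$ be generated by the maximal minors of an $a\times b$ matrix of linear forms, with $a\ge b$. If $I$ has codimension at least $a-b+1$, then the Eagon--Northcott complex is a minimal free resolution of $\cS/I$. In particular, $\cS/I$ has projective dimension $a-b+1$, and the $\binom ab$ minors are linearly independent.

\begin{proposition}\label{interpolation}
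Restriction to $\Sigma$ is an isomorphism from the space of forms of degree $L-1$ on $\cP_N$ to $\cO$. In particular, $\dim\cO=\binom{L+N-1}N$.
\end{proposition}

\begin{proof}
Let $\cS$ be the polynomial ring in the $N+1$ coefficients of $Q$, and let $I$ be the ideal of maximal minors of $M(Q)$. By Proposition~\ref{finite}, $I$ has codimension at least $N=(L+N-1)-L+1$. So $\cS/I$ has projective dimension $N$, and it has depth one by the Auslander--Buchsbaum formula. Its associated primes are therefore the points of $\Sigma$, and $\ell$ is not a zero divisor on it.

The ideal $I$ is generated in degree $L$, so $I_{L-1}=0$. If a linear combination of the minors equals $\ell g$, then $g\in I_{L-1}$ and $g=0$. Thus the $\binom{L+N-1}L$ minors remain independent in $\cS/(\ell)$. This is a polynomial ring in $N$ variables, whose part of degree $L$ has exactly that dimension. Hence $\cS/(I,\ell)$ vanishes in all degrees $d\ge L$, and multiplication by $\ell$ is a bijection $(\cS/I)_{d-1}\to(\cS/I)_d$ in these degrees. It follows that $\cS_{L-1}=(\cS/I)_{L-1}$ maps isomorphically onto the degree zero part of $(\cS/I)[\ell^{-1}]$, which is $\cO$.
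\end{proof}

\begin{corollary}\label{independent}
The elements $\Psi_x$, for $x\in\Omega$, are linearly independent in $\cO$.
\end{corollary}

\begin{proof}
Since $s$ has constant term $1$, the homogeneous part of $\Psi_x(z)$ of lowest degree is the Schur polynomial $\det[z_j^{x_i}]/\Delta(z)$. Distinct Schur polynomials are independent, so the $\Psi_x$ are independent forms of degree $L-1$. Now apply Proposition~\ref{interpolation}.
\end{proof}

\subsection{The transfer matrix on the scheme of solutions}

Proposition~\ref{aba} provides a polynomial $\cT(u)$ with coefficients in $\operatorname{End}(\cX)$, the transfer matrix, such that $\cT(0)$ is invertible and $H=p\,\cT(0)^{-1}\cT'(0)$. We need its eigenvalue equation over the whole ring $\cO$, including its nilpotent elements.

\begin{lemma}\label{eigen}
We have $\cT(u)\Psi=T(u)\Psi$ in $\cO[u]\otimes\cX$.
\end{lemma}

\begin{proof}
For monic $Q$ and $W\in\cP_{L+N-2}$, put
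\[
\Phi(Q;W)=\sum_{i=1}^NW(z_i)\,\frac{Q_i(u)}{Q_i(z_i)}\,\Psi(u,\hat z_i),
\]
where $\hat z_i$ is the list $z$ with $z_i$ omitted. For fixed $W$, this is symmetric in $z$ and becomes a polynomial on multiplication by $\Delta(z)$. So it is itself a polynomial. Each summand is $O(z_1^{L-1})$ as $z_1\to\infty$. Therefore $\Phi$ extends to a form of degree $L-1$ in $Q$, which is linear in $W$ and polynomial in $u$. Clearly $\Phi(Q;t^kQ)=0$ identically for $0\le k\le L-2$.

Equation~\eqref{offshell} states that
\[
Q(u)\,\cT(u)\Psi(Q)-(\fB Q)(u)\,\Psi(Q)=-c(u)\,\Phi(Q;\fD Q)
\]
for monic $Q$ with distinct roots. Both sides are forms of degree $L$ in $Q$, so this is a polynomial identity on $\cP_N$. Over $\cO$ we have $\fD Q=RQ$, and the right side vanishes by linearity in $W$. Using~\eqref{TQ}, we get $Q(u)\big(\cT(u)-T(u)\big)\Psi=0$. In each $\cO_\zeta$, some coefficient of $Q(u)$ is a unit. So $Q(u)$ is not a zero divisor in $\cO_\zeta[u]$, and it may be cancelled.
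\end{proof}

\subsection{The final count}

Theorem~\ref{main1} is the case $\kappa=1$ of the following result.

\begin{theorem}\label{precise}
Assume {\rm(H1)} and {\rm(H2)}. Then $\Sigma$ is finite and the following statements hold.
\begin{enumerate}
\item We have $\cX=\bigoplus_{\zeta\in\Sigma}V_\zeta$ and $\dim V_\zeta=m(\zeta)-m_0(\zeta)$. In particular,
\[
\sum_{\zeta\in\Sigma}\big(m(\zeta)-m_0(\zeta)\big)=\binom LN.
\]
\item Each non-zero $V_\zeta$ is invariant under $H$, which has on it the single eigenvalue $p\,T_\zeta'(0)/T_\zeta(0)$. Here $T_\zeta$ is the value of $T$ at $\zeta$.
\item If $\zeta$ is regular, then $m_0(\zeta)=0$, and $\lambda\mapsto\lambda(\Psi)$ is an isomorphism $\cO_\zeta^*\to V_\zeta$. It identifies $H$ with the transpose of multiplication by the function $E$ of~\eqref{energy}.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $J\subseteq\cO$ be the linear span of the $\Psi_x$. By Corollary~\ref{independent}, the map $\lambda\mapsto\lambda(\Psi)$ is an isomorphism $J^*\to\cX$. By Lemma~\ref{eigen}, $J$ is stable under multiplication by the coefficients of $T$. These generate $\cO$ by Proposition~\ref{finite}, so $J$ is an ideal. Hence $J=\bigoplus_\zeta J_\zeta$, where $J_\zeta$ is the ideal of $\cO_\zeta$ generated by the $\Psi_x$. The image of $J_\zeta^*$ in $\cX$ is $V_\zeta$, and $\dim J_\zeta=m(\zeta)-m_0(\zeta)$. This proves the first statement.

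Lemma~\ref{eigen} also gives $\cT(u)\lambda(\Psi)=\lambda(T(u)\Psi)$. So the coefficients of $\cT(u)$ act on $V_\zeta\cong J_\zeta^*$ as transposes of multiplication by elements of the local ring $\cO_\zeta$. They commute there, and each differs from the corresponding coefficient of $T_\zeta$ by a nilpotent operator. As $\cT(0)$ is invertible, $T_\zeta(0)\ne0$ whenever $V_\zeta\ne0$. The second statement follows from $H=p\,\cT(0)^{-1}\cT'(0)$.

If $\zeta$ is regular, some $\Psi_x$ is a unit of $\cO_\zeta$ by Proposition~\ref{nonzero}, so $J_\zeta=\cO_\zeta$. The leading and constant coefficients of $Q$ are units too, so symmetric Laurent polynomials in the roots define elements of $\cO_\zeta$. Since $L\ge2$, equations~\eqref{Bmonic} and~\eqref{TQ} give
\[
T(t)\equiv\prod_j\frac{s(t,z_j)}{z_j-t}\pmod{t^2}.
\]
Taking the logarithmic derivative at $t=0$ yields $p\,T'(0)/T(0)=E$ in $\cO_\zeta$, which proves the third statement.
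\end{proof}

\begin{rem}
Choose a square root of $\tau$ and take $\kappa=\tau^{L/2}$. Conjugation by the diagonal matrix with entries $\tau^{|x|/2}$ makes every hopping coefficient of $H$ equal to $p\tau^{1/2}$. Up to a scalar factor and an additive constant, the result is the Hamiltonian of the periodic XXZ chain with anisotropy $\frac12(\tau^{1/2}+\tau^{-1/2})$. Spin reversal allows us to assume $2N\le L$. Thus, for $N\ge2$, Theorem~\ref{precise} gives completeness for this chain at every anisotropy other than $\cos(\pi k/n)$ with $0<k<n\le N$.
\end{rem}

\section{Totally asymmetric values of the hopping rate}\label{sec:tasep}

We return to $\kappa=1$ and the normalization~\eqref{vector}. Reflecting the ring and replacing each $z_j$ by $1/z_j$ exchanges $p$ and $q$. This preserves the Bethe equations, and it preserves ordinary Bethe vectors up to non-zero scalars. So it suffices to prove Theorem~\ref{main2} for $p=0$.

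\subsection{An integral model}

Put $K=L-N$ and $f(t)=t^K(t-1)^N$. At $p=0$ we have $S(z,w)=z(w-1)$, and~\eqref{bethe} becomes
\begin{equation}\label{tasep}
f(z_i)=\beta\quad\text{for } i=1,\ldots,N,\qquad\text{where}\qquad\beta=(-1)^{N-1}\prod_{j=1}^N\frac{z_j-1}{z_j}.
\end{equation}
Consider the following system for $Q=t^N+a_1t^{N-1}+\cdots+a_N$, $P=t^K+b_1t^{K-1}+\cdots+b_K$ and a constant $\beta$:
\begin{equation}\label{QP}
QP=f-\beta,\qquad Q(0)P(1)=(-1)^N.
\end{equation}
The first equation gives $\beta=-Q(1)P(1)$. So when $\beta$ is invertible, the second is equivalent to $\beta=(-1)^{N-1}Q(1)/Q(0)$. Ordinary solutions of~\eqref{tasep} therefore correspond to solutions of~\eqref{QP} in which $\beta\ne0$ and $Q$ has distinct roots. The same argument works over $\CC[\varepsilon]/(\varepsilon^2)$, so the tangent spaces correspond as well.

If $\beta=0$, the conditions $Q(0)\ne0$ and $P(1)\ne0$ force $Q=(t-1)^N$ and $P=t^K$. We call this the \emph{stationary solution}.

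Eliminating $\beta=-a_Nb_K$ leaves $L$ equations with integer coefficients in the $L$ unknowns $a_i,b_j$. Let $\cA$ be the quotient of $\ZZ[a,b]$ by these equations. For $x\in\Omega$, regard the Schur polynomial $\chi_x=\det[z_j^{x_i}]/\Delta(z)$ in the roots of $Q$ as an element of $\ZZ[a]$.

\begin{lemma}\label{integral}
The $\chi_x$ span $\cA$ over $\ZZ$, and they form a basis of $\cA\otimes\CC$.
\end{lemma}

\begin{proof}
Give $a_i$ and $b_i$ degree $i$. The leading form of the last equation of~\eqref{QP} is $a_Nb_K$. So the leading forms of the $L$ equations are the coefficients of $QP-t^L$. These are the relations in the standard presentation of the integral cohomology ring of the Grassmannian of $N$-planes in $\CC^L$, which is a free abelian group with basis $\{\chi_x\}_{x\in\Omega}$; see~\cite[Sections~14.6--14.7]{Fulton}. Induction on degree shows that the $\chi_x$ span $\cA$.

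Over $\CC$, the leading forms are $L$ weighted homogeneous polynomials in $L$ variables with a finite-dimensional quotient, so they form a regular sequence. They therefore generate the ideal of all leading forms of relations. Hence $\dim\cA\otimes\CC=\binom LN$.
\end{proof}

\subsection{Simplicity of the solutions}

\begin{proposition}\label{simple}
Every complex solution of~\eqref{QP} is simple. If $\beta\ne0$, then the roots of $Q$ are distinct.
\end{proposition}

\begin{proof}
A tangent vector consists of a number $\dot\beta$ and polynomials $\dot Q,\dot P$, of degrees less than $N$ and $K$, with
\begin{equation}\label{tangent}
\dot QP+Q\dot P=-\dot\beta,\qquad\frac{\dot Q(0)}{Q(0)}+\frac{\dot P(1)}{P(1)}=0.
\end{equation}
If $P$ and $Q$ are coprime, then $\dot\beta=0$ forces $\dot Q=\dot P=0$. In each case below, $P$ and $Q$ are coprime and we show that $\dot\beta=0$.

At the stationary solution, the first equation of~\eqref{tangent} makes $\dot Q$ a Taylor polynomial of $-\dot\beta\,t^{-K}$ at $1$, and $\dot P$ a Taylor polynomial of $-\dot\beta\,(t-1)^{-N}$ at $0$. That is,
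\[
\dot Q=-\dot\beta\sum_{k=0}^{N-1}\binom{K-1+k}k(1-t)^k,\qquad\dot P=-(-1)^N\dot\beta\sum_{k=0}^{K-1}\binom{N-1+k}kt^k.
\]
The second equation becomes $\big[\binom{L-1}{N-1}+\binom{L-1}N\big]\dot\beta=0$, so $\dot\beta=0$.

Now suppose that $\beta\ne0$. By Lemma~\ref{integral}, $\cA$ is a finitely generated abelian group, so the $a_i$, the $b_j$ and $\beta$ are algebraic integers. An automorphism of $\overline\QQ$ sends solutions to solutions. It preserves the non-vanishing of the Jacobian determinant and of the discriminant of $Q$. The product of the conjugates of $\beta$ is a non-zero integer, so after applying such an automorphism \emph{we may assume that $|\beta|\ge1$}.

Let $\mathbb D$ be the closed disc with diameter $[0,1]$. On it we have $|t|^2+|t-1|^2\le1$, and hence $|f(t)|<1$. So every root of $QP=f-\beta$ lies outside $\mathbb D$. Put $\rho=K/L$. Then
\[
f'(t)=L\,f(t)\,\frac{t-\rho}{t(t-1)},
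\]
and all zeros of $f'$ lie in $\mathbb D$. It follows that $QP$ has $L$ distinct roots.

Let $z_1,\ldots,z_N$ be the roots of $Q$, and let $y_1,\ldots,y_K$ be those of $P$. Divide the first equation of~\eqref{tangent} by $QP$ and take partial fractions:
\[
\frac{\dot Q(t)}{Q(t)}=\sum_{j=1}^N\frac{\dot\beta}{f'(z_j)(z_j-t)},\qquad\frac{\dot P(t)}{P(t)}=\sum_{k=1}^K\frac{\dot\beta}{f'(y_k)(y_k-t)}.
\]
Since $f=\beta$ at all these roots, the second equation of~\eqref{tangent} becomes
\begin{equation}\label{positive}
\frac{\dot\beta}{L\beta}\left(\sum_{j=1}^N\frac{z_j-1}{z_j-\rho}+\sum_{k=1}^K\frac{y_k}{y_k-\rho}\right)=0.
\end{equation}
From a point outside $\mathbb D$, any subinterval of $[0,1]$ subtends an angle less than $\pi/2$. So every term in the bracket of~\eqref{positive} has positive real part, and $\dot\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
By Lemma~\ref{integral} and Proposition~\ref{simple}, the system~\eqref{QP} has exactly $\binom LN$ solutions, and $\cA\otimes\CC$ is the algebra of functions on this finite set. One solution is stationary. The others are the ordinary solutions of the Bethe equations, and they are simple.

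At $p=0$, formula~\eqref{vector} reads
\[
\Psi_x=(z_1\cdots z_N)^{N-1}g_x,\qquad\text{where}\qquad g_x=\frac{\det\big[z_j^{x_i-i+1}(z_j-1)^{i-1}\big]_{i,j}}{\Delta(z)}.
\]
The polynomial $t^{x_i-i+1}(t-1)^{i-1}$ is monic of degree $x_i$. So $g_x-\chi_x$ is a combination of the $\chi_{x'}$ with $x'\in\Omega$ and $|x'|<|x|$. Hence the $g_x$ also form a basis of $\cA\otimes\CC$, and the square matrix of their values at the solutions is invertible.

Its column at an ordinary solution is a non-zero multiple of the Bethe vector. At the stationary solution, $g_x(1,\ldots,1)$ is the determinant formed by the first $N$ Taylor coefficients at $1$ of the polynomials $t^{x_i-i+1}(t-1)^{i-1}$. This matrix is unitriangular, so $g_x(1,\ldots,1)=1$ for every $x$, and the column is the stationary state. By~\eqref{energy}, we have a basis of eigenvectors.
\end{proof}

\subsection{Generic values of the hopping rate}

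We finish by recovering the generic statement of~\cite{BDS}, with the non-vanishing and linear independence asked for in~\cite{Iwao}.

\begin{corollary}\label{generic}
For each $L$ and $N$ there is a finite set of algebraic numbers, containing neither $0$ nor $1$, outside which the following holds. The Bethe equations have exactly $\binom LN-1$ ordinary solutions, and their Bethe vectors form a basis of $\cX$ together with the stationary state.
\end{corollary}

\begin{proof}
Let $U$ be the set of $p\in\CC$ for which there exist $\binom LN-1$ ordinary solutions whose Bethe vectors form a basis with the stationary state. By Chevalley's theorem, $U$ is a constructible set defined over $\QQ$. By Theorem~\ref{main2} and the implicit function theorem, it contains a neighbourhood of $0$. So its complement is a finite set of algebraic numbers.

Suppose that $p\in U\setminus\{0,\frac12,1\}$ satisfies (H1). Every ordinary solution is a regular point of $\Sigma$. A further regular point is $Q=(t-1)^N$, with $T=1+\tau^Nt^L$. By Theorem~\ref{precise} there are at most $\binom LN$ regular points, so there are no other ordinary solutions. The rates $0$ and $1$ are covered by Theorem~\ref{main2}.
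\end{proof}

\appendix

\section{On the transfer matrix}\label{app}

This appendix is the standard algebraic Bethe ansatz~\cite{Faddeev}, written in our normalization. It does not use (H1) or (H2).

\begin{proposition}\label{aba}
There is a polynomial $\cT(u)$ with coefficients in $\operatorname{End}(\cX)$ such that $\cT(0)$ is invertible and $H=p\,\cT(0)^{-1}\cT'(0)$. Moreover, for monic $Q$ with distinct roots $z_1,\ldots,z_N$,
\begin{equation}\label{offshell}
Q(u)\,\cT(u)\Psi(z)-(\fB Q)(u)\,\Psi(z)=-c(u)\sum_{i=1}^NF_i\,\frac{Q_i(u)}{Q_i(z_i)}\,\Psi(u,\hat z_i).
\end{equation}
\end{proposition}

\begin{proof}
Let $\ket0$ and $\ket1$ denote an empty and an occupied site. Define the following matrix of one-site operators, with rows and columns indexed by $0,1$:
\[
\cL(u)=\begin{pmatrix}\kb00+\tau u\kb11&c(u)\kb01\\ \kb10&u\kb00+\kb11\end{pmatrix}.
\]
With $\cL^{(k)}$ acting at site $k$, put
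\[
\cL^{(0)}(u)\cdots\cL^{(L-1)}(u)=\begin{pmatrix}A(u)&C(u)\\B(u)&D(u)\end{pmatrix},\qquad\cT(u)=A(u)+\kappa D(u).
\]
The operator $\cT(u)$ preserves the number of particles.

\emph{The generator.} We have $\cL_{hh'}(0)=\kb h{h'}$. So $\cT(0)$ is rotation by one site to the right, with a factor $\kappa$ if a particle passes from $L-1$ to $0$. The non-zero entries of $\cL'(0)$ are
\[
\cL'_{11}(0)=\kb00,\qquad\cL'_{00}(0)=\tau\kb11,\qquad\cL'_{01}(0)=-(1+\tau)\kb01.
\]
Differentiating the factor at site $k$ therefore gives $\cT(0)h_k$, where $h_k$ acts on the sites $k-1,k$ by
\[
\ket{10}\mapsto\ket{01},\qquad\ket{01}\mapsto\tau\ket{10}-(1+\tau)\ket{01},\qquad\ket{00},\ket{11}\mapsto0.
\]
For $k=0$, the right and left jumps carry the extra factors $\kappa$ and $\kappa^{-1}$. The patterns $01$ and $10$ occur equally often around a ring, so $p\sum_kh_k=H$.

\emph{The exchange relations.} In the basis $00,01,10,11$, put
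\[
\check R=\begin{pmatrix}s(u,z)&0&0&0\\0&c(z)&\tau(z-u)&0\\0&z-u&c(u)&0\\0&0&0&s(u,z)\end{pmatrix}.
\]
Then $\check R\,(\cL(u)\otimes\cL(z))=(\cL(z)\otimes\cL(u))\,\check R$. Each entry of this relation is immediate or reduces to one of the identities
\begin{equation}\label{two}
s(u,z)=c(u)+\tau u(z-u),\qquad z\,s(u,z)=u\,c(z)+z-u.
\end{equation}
The relation passes to the product over all sites. With $\alpha(u,z)=s(u,z)/(z-u)$, it gives $B(u)B(z)=B(z)B(u)$ and
\begin{align*}
A(u)B(z)&=\alpha(u,z)B(z)A(u)+\frac{c(u)}{u-z}B(u)A(z),\\
D(u)B(z)&=\alpha(z,u)B(z)D(u)-\frac{c(u)}{u-z}B(u)D(z).
\end{align*}
On the empty configuration $\ket\emptyset$, the operators $A(u)$ and $D(u)$ act by $1$ and $u^L$. For $\psi(z)=B(z_1)\cdots B(z_N)\ket\emptyset$, moving $A$ and $D$ to the right gives the usual formulas
\begin{align}
A(u)\psi(z)&=\prod_j\alpha(u,z_j)\,\psi(z)+\sum_i\frac{c(u)}{u-z_i}\prod_{j\ne i}\alpha(z_i,z_j)\,\psi(u,\hat z_i),\label{Aaction}\\
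D(u)\psi(z)&=u^L\prod_j\alpha(z_j,u)\,\psi(z)-\sum_i\frac{c(u)z_i^L}{u-z_i}\prod_{j\ne i}\alpha(z_j,z_i)\,\psi(u,\hat z_i).\label{Daction}
\end{align}
Add $\kappa$ times~\eqref{Daction} to~\eqref{Aaction} and multiply by $Q(u)$. By~\eqref{F} and~\eqref{Bmonic}, the result is~\eqref{offshell} with $\psi$ in place of $\Psi$.

\emph{The coordinates.} It remains to show that $\psi=\Psi$. Let a tilde denote the corresponding object for the sites $1,\ldots,L-1$, so that $B=\cL_{10}\otimes\tilde A+\cL_{11}\otimes\tilde B$. We claim that
\[
\psi(z)=\ket0\otimes z_1\cdots z_N\,\tilde\psi(z)+\ket1\otimes\sum_i\prod_{j\ne i}\big(z_j\alpha(z_i,z_j)\big)\,\tilde\psi(\hat z_i).
\]
This follows by induction on $N$. Apply $B(u)$, use~\eqref{Aaction} for $\tilde A$, and collect the terms in $\tilde\psi(u,\hat z_i)$ by means of
\[
1+\frac{z_i\,c(u)}{u-z_i}=u\,\alpha(z_i,u),
\]
which is the second identity in~\eqref{two}. The vector $\Psi$ obeys the same recursion, as one sees by grouping the terms of~\eqref{vector} according to $\sigma(1)$. The two vectors agree on a single site, so they agree for all $L$.
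\end{proof}

\begin{thebibliography}{99}

\bibitem{Baxter} R.~J. Baxter, Completeness of the Bethe ansatz for the six and eight-vertex models, \emph{J. Stat. Phys.} 108 (2002), 1--48.

\bibitem{BDS} E. Brattain, N. Do and A. Saenz, The completeness of the Bethe ansatz for the periodic ASEP, arXiv:1511.03762.

\bibitem{CCP} L. Cantini, F. Colomo and A.~G. Pronko, Integral formulas and antisymmetrization relations for the six-vertex model, \emph{Ann. Henri Poincar\'e} 21 (2020); arXiv:1906.07636.

\bibitem{CLV} D. Chernyak, S. Leurent and D. Volin, Completeness of Wronskian Bethe equations for rational $\mathfrak{gl}_{m|n}$ spin chains, \emph{Comm. Math. Phys.} 391 (2022), 969--1045.

\bibitem{Eisenbud} D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Springer, 1995.

\bibitem{Faddeev} L.~D. Faddeev, How algebraic Bethe ansatz works for integrable model, Les Houches lectures, arXiv:hep-th/9605187.

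\bibitem{Fulton} W. Fulton, \emph{Intersection Theory}, second edition, Springer, 1998.

\bibitem{GK} V. Gorbounov and C. Korff, Quantum integrability and generalised quantum Schubert calculus, \emph{Adv. Math.} 313 (2017), 282--356.

\bibitem{GS} L.-H. Gwa and H. Spohn, Bethe solution for the dynamical-scaling exponent of the noisy Burgers equation, \emph{Phys. Rev. A} 46 (1992), 844--854.

\bibitem{Iwao} S. Iwao, Projectivized ASEP-Bethe system and counting solutions, arXiv:2611.27706.

\bibitem{IM} S. Iwao and K. Motegi, Bethe roots for periodic TASEP and algebraic curve, arXiv:2504.19690.

\bibitem{JZ} Y. Jiang and Y. Zhang, Algebraic geometry and Bethe ansatz. Part I. The quotient ring for BAE, \emph{J. High Energy Phys.} (2018).

\bibitem{LSA} R.~P. Langlands and Y. Saint-Aubin, Algebro-geometric aspects of the Bethe equations, in \emph{Strings and Symmetries}, Lecture Notes in Physics 447, Springer, 1995.

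\bibitem{MS} K. Motegi and K. Sakai, Vertex models, TASEP and Grothendieck polynomials, \emph{J. Phys. A} 46 (2013), 355201.

\bibitem{MTV} E. Mukhin, V. Tarasov and A. Varchenko, Bethe algebra of homogeneous XXX Heisenberg model has simple spectrum, \emph{Comm. Math. Phys.} 288 (2009), 1--42.

\bibitem{NW} R.~I. Nepomechie and C. Wang, Algebraic Bethe ansatz for singular solutions, \emph{J. Phys. A} 46 (2013), 325002.

\bibitem{PP} A.~M. Povolotsky and V.~B. Priezzhev, Determinant solution for the totally asymmetric exclusion process with parallel update II. Ring geometry, arXiv:0706.1890.

\bibitem{Prolhac} S. Prolhac, Spectrum of the totally asymmetric simple exclusion process on a periodic lattice -- bulk eigenvalues, arXiv:1306.2263.

\bibitem{RTV} R. Rim\'anyi, V. Tarasov and A. Varchenko, Trigonometric weight functions as $K$-theoretic stable envelope maps for the cotangent bundle of a flag variety, arXiv:1411.0478.

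\bibitem{SS} B. Shapiro and M. Shapiro, On eigenvalues of rectangular matrices, \emph{Proc. Steklov Inst. Math.} 267 (2009), 248--255.

\bibitem{Tarasov} V. Tarasov, Completeness of the Bethe ansatz for the periodic isotropic Heisenberg model, \emph{Rev. Math. Phys.} 30 (2018), 1840018.

\end{thebibliography}

\end{document}
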